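\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cQ}{{\mathcal Q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The Largest Number of Prime Factors in a Dense Sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be the largest number of distinct prime factors of an integer up to $N$. We show that if $A,B\subset\{1,\dots,N\}$ have densities $\alpha,\beta>0$ with $\alpha+\beta<1$, then some element of $A+B$ has at least $m-(\kappa+o(1))\sqrt m/\log m$ distinct prime factors, where $\kappa=-(\Phi^{-1}(\alpha)+\Phi^{-1}(\beta))/\sqrt2$ and $\Phi$ is the normal distribution function. The constant $\kappa$ is optimal. This closes a gap left by Erd\H{o}s, Pomerance, S\'ark\"ozy and Stewart in 1993.
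\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the prime factors of sums $a+b$, where $a$ and $b$ range over two large sets of integers. The subject goes back to Erd\H{o}s and Tur\'an \cite{ET}. Its guiding principle is that the sumset of two dense sets should have roughly the multiplicative properties of an interval. For instance, Erd\H{o}s, Maier and S\'ark\"ozy \cite{EMS} proved that $\omega(a+b)$, the number of distinct prime factors of $a+b$, obeys the Erd\H{o}s--Kac law. Many results of this kind are surveyed in \cite{stewart}. Extreme values are more delicate than typical ones, because they are attained on very thin sets.

Our aim is to determine how close a dense sumset must come to the maximum of $\omega$. Let $p_1<p_2<\cdots$ be the primes, and define $m=m(N)$ by
\[ p_1\cdots p_m\le N<p_1\cdots p_{m+1}. \]
Thus $m\sim\log N/\log\log N$, and $\omega(n)\le m+1$ for all $n\le 2N$. Put
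\[ \omega_N(\alpha,\beta)=\min_{A,B}\ \max_{a\in A,\ b\in B}\omega(a+b), \]
the minimum being over all $A,B\subset\{1,\dots,N\}$ with $|A|\ge\alpha N$ and $|B|\ge\beta N$. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{thm:main}
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. Then, as $N\to\infty$,
\[ \omega_N(\alpha,\beta)=m-(\kappa+o(1))\frac{\sqrt m}{\log m},\qquad\text{where}\quad \kappa=-\frac{\Phi^{-1}(\alpha)+\Phi^{-1}(\beta)}{\sqrt2}>0. \]
When $\alpha=\beta$, the same formula holds if the minimum is restricted to $A=B$.
\end{thm}

The constant $\kappa$ vanishes on the line $\alpha+\beta=1$. By monotonicity, it follows that $\omega_N(\alpha,\beta)=m+o(\sqrt m/\log m)$ when $\alpha+\beta\ge1$.

This problem was studied by Erd\H{o}s, Pomerance, S\'ark\"ozy and Stewart \cite{EPSS}; see also S\'ark\"ozy and Stewart \cite{SS}. In our notation, the bounds of \cite{EPSS} are as follows.

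\begin{thm}[\cite{EPSS}]\label{thm:epss}
For any $\alpha,\beta\in(0,1]$ there is $C>0$ such that $\omega_N(\alpha,\beta)>m-C\sqrt m$ for large $N$. On the other hand, there are $\alpha,c>0$ such that $\omega_N(\alpha,\alpha)<m-c\sqrt m/\log m$ for large $N$.
\end{thm}

As far as we know, the gap of a factor $\log m$ between these bounds has not been narrowed since. Theorem \ref{thm:main} shows that the second bound has the right order, and finds the constant for every pair of densities.

Here is where the factor $\log m$ is gained. Write $P=p_m$. By concentration of measure on $\prod_{p\le P}\Z/p\Z$, some sum $a+b$ is divisible by all but $O(\sqrt m)$ of the primes $p\le P$. The missing primes leave room for a cofactor about as large as their product. If this cofactor can be made up of primes just above $P$, then a missing prime $p$ costs only $\log(P/p)/\log P$ prime factors instead of one. We therefore need a sharp isoperimetric inequality with the weights $\log(P/p)$, and also a way of controlling the cofactor.

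The cofactor is controlled by a transference argument in the style of Green \cite{green}, which compares a measure on integers having many prime factors with a measure spread over an interval. The sets to which we apply it can have density as small as $\exp(-c\sqrt m)$, so we need a strong exponential sum bound. We derive one from Bourgain's multilinear estimate for general moduli \cite{bourgain}, which is the only deep result that we quote.

For the transference to work, the local result has to produce more than two nearby points. It must produce two nearby \emph{boxes} which are wide in almost every direction where they differ. The next proposition achieves this with the sharp constant, and is the main new ingredient.

\begin{prop}\label{prop:local}
Let $\alpha,\beta,S>0$ with $\alpha+\beta<1$, and let
\[ \lambda>-\tfrac12\big(\Phi^{-1}(\alpha)+\Phi^{-1}(\beta)\big)\sqrt S. \]
There is $c>0$ such that the following holds for all large $m$. Let $\Omega_1,\dots,\Omega_n$ be nonempty finite sets, where $1\le n\le m$, and let $0<w_i\le2\log m$ be weights with $\sum w_i^2\le Sm$. Let $f,g:\prod\Omega_i\to[0,1]$ have averages at least $\alpha$ and $\beta$, respectively. Then there are nonempty sets $I_i,J_i\subset\Omega_i$ and a partition $\{1,\dots,n\}=T_1\cup T_2\cup T_3$ such that
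\begin{enumerate}
\item the averages of $f$ on $\prod I_i$ and of $g$ on $\prod J_i$ are at least $c$;
\item for $i\in T_1$, the sets $I_i$ and $J_i$ consist of the same single point;
\item for $i\in T_2$, we have $|I_i|,|J_i|\ge|\Omega_i|/(\log m)^7$;
\item $\sum_{i\in T_2}w_i\le\lambda\sqrt m$ and $|T_3|\le\sqrt m/(\log m)^2$.
\end{enumerate}
\end{prop}

For the discrete cube with equal weights, the constant here is the one given by Harper's theorem \cite{harper}. The proof treats one coordinate at a time and maintains a nonlinear inequality between averages on fibres. Shao \cite{shao} used an induction of this type, with a quadratic inequality, for sums of three reduced residues. Our inequality is built from $\Phi^{-1}$, as in the proofs of Ehrhard's inequality by Borell \cite{borell} and van Handel \cite{vanhandel}.

Section \ref{sec:lem} contains the lemma for a single coordinate and the exponential sum estimates. In Section \ref{sec:loc} we prove Proposition \ref{prop:local} and construct the extremal sets. The transference is carried out in Section \ref{sec:trans}, where the proof of Theorem \ref{thm:main} is finished. Throughout, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to the nearest integer.

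\section{Lemmata}\label{sec:lem}

Finite sets carry the uniform probability measure, and $\E_I$ denotes the average over $I$. We put $\Phi^{-1}(0)=-\infty$.

\begin{lem}\label{lem:step}
For every $C>0$ there are $C',h_0>0$ with the following property. Let $0<s\le h\le h_0$ and $h\le\rho\le1$. Let $\Omega$ be a finite set, and let $a,b:\Omega\to[0,1)$ have averages $\Phi(u),\Phi(v)$, where $|u|,|v|\le C$ and $u+v\le0$. For nonempty $I,J\subset\Omega$ write
\[ \Psi(I,J)=\Phi^{-1}(\E_Ia)+\Phi^{-1}(\E_Jb). \]
Then at least one of the following holds:
\begin{enumerate}
\item $\Psi(\{z\},\{z\})\ge(u+v)\sqrt{1+s^2}-C'\rho h^2$ for some $z\in\Omega$;
\item $\Psi(I,J)\ge u+v+2s$ for some $I,J$ with $|I|,|J|\ge\rho|\Omega|$;
\item $\Psi(I,J)\ge u+v+h$ for some $I,J$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that all three fail. The implied constants below depend only on $C$, and not on $C'$. The functions
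\[ \xi=\frac{a-\Phi(u)}{\Phi'(u)},\qquad\eta=\frac{b-\Phi(v)}{\Phi'(v)} \]
have average zero. If $h_0$ is small, then for $|x|\le3h$ Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\Phi^{-1}\big(\Phi(u)+\Phi'(u)x\big)=u+x+\tfrac12ux^2+O(h^3),
\end{equation}
and likewise for $v$.

Since (3) fails for the pairs $(\{z\},\Omega)$ and $(\Omega,\{z\})$, we have $\xi,\eta\le2h$ everywhere. At a point $z$ where $\xi+\eta>0$, we therefore have $|\xi|,|\eta|\le2h$. The failure of (1) implies $\Psi(\{z\},\{z\})<u+v$, so $\xi+\eta=O(h^2)$ at such a point, by \eqref{eq:taylor}. As $\xi+\eta$ has average zero,
\begin{equation}\label{eq:opposite}
\E|\xi+\eta|=O(h^2).
\end{equation}
Let $\Omega_0=\{\xi+\eta\ge-h\}$, and write $\E_0F=\E(F1_{\Omega_0})$. On $\Omega_0$ we have $|\xi|,|\eta|\le3h$, and off $\Omega_0$ we have $|\xi|,|\eta|\le3|\xi+\eta|$. Hence
\begin{equation}\label{eq:trunc}
\Prob(\Omega_0)=1-O(h),\qquad\E_0\xi,\ \E_0\eta=O(h^2),\qquad\E_0(\xi+\eta)\ge0.
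\end{equation}

Let $x$ be the least nonnegative number with $\Prob(\xi>x)<\rho$, so that $x\le2h$. Take $I=\{\xi\ge x\}$ if $x>0$, and $I=\Omega$ if $x=0$. In both cases $|I|\ge\rho|\Omega|$ and $\E_I\xi\ge x$. Define $y$ and $J$ in the same way from $\eta$. The failure of (2) and \eqref{eq:taylor} give $x+y\le2s+O(h^2)$, whence $xy\le s^2+O(h^3)$.

The function $(x-\xi)(y-\eta)$ is $O(h^2)$ on $\Omega_0$, and it is nonnegative outside a set of measure at most $2\rho$. Thus $\E_0(x-\xi)(y-\eta)\ge-O(\rho h^2)$. Expanding the product, and using \eqref{eq:trunc} and $h\le\rho$, we get
\[ -\E_0\xi\eta\le s^2+O(\rho h^2). \]
By \eqref{eq:opposite}, both $\E_0\xi^2$ and $\E_0\eta^2$ equal $-\E_0\xi\eta+O(h^3)$. Since $u+v\le0$, it follows from \eqref{eq:taylor} and \eqref{eq:trunc} that
\begin{align*}
\E_0\big(\Psi(\{z\},\{z\})-u-v\big)&\ge\tfrac12(u+v)(-\E_0\xi\eta)-O(h^3)\\
&\ge\tfrac12(u+v)s^2-O(\rho h^2).
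\end{align*}
Dividing by $\Prob(\Omega_0)$, we find $z\in\Omega_0$ with
\[ \Psi(\{z\},\{z\})\ge(u+v)(1+s^2/2)-O(\rho h^2). \]
As $1+s^2/2=\sqrt{1+s^2}+O(h^4)$, this is (1) once $C'$ is large, a contradiction.
\end{proof}

The remaining lemmas concern products of primes of nearly equal size. Let $P$ be an integer larger than a suitable absolute constant, and put
\[ Y=2P,\qquad R=\lceil Y^{1/3}\rceil. \]
Let $\cQ_1,\dots,\cQ_r$ be disjoint sets, each consisting of $R$ primes in $(P,2P]$, such that
\begin{equation}\label{eq:pools}
\prod_{i=1}^r\frac{\max\cQ_i}{\min\cQ_i}\le2.
\end{equation}
Choose $q_i\in\cQ_i$ uniformly and independently, and set
\[ k=q_1\cdots q_r,\qquad k_T=\prod_{i\in T}q_i,\qquad K=\prod_{i=1}^r\min\cQ_i. \]
Then $K\le k\le2K$. Note that any subfamily of the $\cQ_i$ satisfies the same assumptions.

\begin{lem}\label{lem:packing}
Let $\theta\in\R$, let $j\ge1$ be an integer, and let $0<\delta\le Y^{-3j}$. If $\Prob(\|\theta k\|\le\delta)>R^{-j}$, then $|\theta-u/q|\le\delta/K$ for some integer $u$ and some product $q$ of fewer than $j$ primes from $\bigcup\cQ_i$. The empty product is allowed.
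\end{lem}

\begin{proof}
This is a sphere packing argument. Let $\mathcal F$ be the set of reduced fractions $u/q$ such that $|\theta-u/q|\le\delta/K$ and $q$ divides some value of $k$. If $\|\theta k\|\le\delta$, then $k$ is divisible by the denominator of a member of $\mathcal F$.

Suppose that all these denominators have at least $j$ prime factors. For each $u/q\in\mathcal F$, let $q^-$ be obtained from $q$ by deleting $j$ prime factors, so that $\Prob(q\mid k)=R^{-j}\Prob(q^-\mid k)$. The events $\{q^-\mid k\}$ attached to distinct members of $\mathcal F$ are disjoint. Indeed, if two of them occurred together, the two denominators would have least common multiple at most $2KY^{2j}$. The two fractions would then differ by at least $1/(2KY^{2j})>2\delta/K$. Therefore
\[ \Prob(\|\theta k\|\le\delta)\le R^{-j}\sum_{u/q\in\mathcal F}\Prob(q^-\mid k)\le R^{-j}, \]
contrary to the hypothesis.
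\end{proof}

We now quote Bourgain's estimate \cite{bourgain}; see also \cite{BG}. The original requires non-concentration only for the divisors $d'$ exceeding a small power of $d$, but the following weaker form is enough for us.

\begin{thm}[Bourgain]\label{thm:bourgain}
For every $\gamma>0$ there are a positive integer $n_0$ and $\tau_0,C_0>0$ with the following property. Let $d\ge2$ be any integer, and let $A_1,\dots,A_{n_0}\subset(\Z/d\Z)^*$ be nonempty. Suppose that for every $i$ and every divisor $d'>1$ of $d$, each residue class modulo $d'$ contains fewer than $(d')^{-\gamma}|A_i|$ elements of $A_i$. Then for every $\xi$ coprime to $d$,
\[ \Big|\sum_{x_1\in A_1,\dots,x_{n_0}\in A_{n_0}}e(\xi x_1\cdots x_{n_0}/d)\Big|\le C_0d^{-\tau_0}|A_1|\cdots|A_{n_0}|. \]
\end{thm}

Fix the constants $n_0,\tau_0,C_0$ corresponding to $\gamma=1/7$, and put $s_0=\lceil3/\tau_0\rceil$.

\begin{lem}\label{lem:modq}
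Let $j\ge1$ be an integer, and let $T\subset\{1,\dots,r\}$ have $n_0j$ elements. Let $y$ be the sum of $s_0$ copies of $k_T$ minus the sum of $s_0$ further copies, all independent. If $q$ is a product of at most $j$ distinct primes from $\bigcup_{i\notin T}\cQ_i$, then $\Prob(q\mid y)\le2/q$.
\end{lem}

\begin{proof}
Let $d>1$ be a divisor of $q$ with $\ell$ prime factors, and let $U\subset T$ have $\lceil\ell/2\rceil$ elements. The $R^{|U|}$ values of $k_U$ are distinct modulo $d$. For $\ell=1$ this is because they lie in $(P,2P]$, and for $\ell\ge2$ it is because $k_U\le(2P)^{2\ell/3}\le P^\ell<d$.

Now let $d'>1$ be a divisor of $d$ with $\ell'$ prime factors. Condition on all but $\lceil\ell'/2\rceil$ of the factors of $k_U$, and apply the same observation to $d'$. We find that $k_U$ lies in any given class modulo $d'$ with probability at most $R^{-\ell'/2}\le(d')^{-1/6}$.

Choose $n_0$ disjoint sets $U\subset T$ of size $\lceil\ell/2\rceil$, and condition on the other factors of $k_T$, whose product is coprime to $d$. For $(\xi,d)=1$, Theorem \ref{thm:bourgain} gives
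\[ |\E e(\xi k_T/d)|\le C_0d^{-\tau_0}\le d^{-\tau_0/2}, \]
since $d>P$ is large. Hence
\[ \Prob(q\mid y)=\frac1q\sum_{d\mid q}\ \sum_{\xi\in(\Z/d\Z)^*}|\E e(\xi k_T/d)|^{2s_0}\le\frac1q\sum_{d\mid q}d^{-2}\le\frac2q. \qedhere \]
\end{proof}

The next lemma passes from these special rational frequencies to all real ones. Its proof turns a large Fourier coefficient into concentration on a short arc, a step familiar from the work of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}.

\begin{lem}\label{lem:weyl}
There is an absolute constant $\tau\in(0,1)$ with the following property. If $Y^{1/\tau}\le X\le Y^{\tau r}$ and $|\E e(\theta k)|\ge X^{-\tau}$, then $\|q\theta\|\le X/K$ for some integer $1\le q\le X$.
\end{lem}

\begin{proof}
Put
\[ j=\Big\lfloor\frac{\log X}{76n_0\log Y}\Big\rfloor,\qquad g=2n_0j,\qquad t=200n_0,\qquad\delta=Y^{-j/500}. \]
Then $tj=100g$. If $\tau$ is small enough, then $j\ge1$, $Y^{38g}\le X\le Y^{76g}$, $r>114g$ and $X^{-2s_0\tau}\ge\delta$. Group the primes $q_i$ to write
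\[ k=k_0k_1\cdots k_tk', \]
where $k_0$ has $n_0j$ prime factors and each of $k_1,\dots,k_t$ has $j$. Let
\[ G(x)=|\E e(xk_0)|^{2s_0}=\E e(xy), \]
with $y$ formed from $k_0$ as in Lemma \ref{lem:modq}. By Jensen's inequality, the random variable $\Gamma=G(\theta k_1\cdots k_tk')\in[0,1]$ has mean at least $\delta$.

\medskip
\textbf{Step 1: resampling.} For $1\le l\le t$, let $\Gamma_l$ be the average of $\Gamma$ over $k_l$ with the other variables fixed. The event $\{\Gamma_l<\delta/(2t)\}$ contributes at most $\delta/(2t)$ to $\E\Gamma$. So with probability at least $\delta/2$ we have $\Gamma_l\ge\delta/(2t)$ for every $l$.

Let $\tilde k_l$ be an independent copy of $k_l$, and let $c_l$ be the product $k_1\cdots k_t$ with $k_l$ replaced by $\tilde k_l$. Then $\Gamma_l$ is the average of $G(\theta c_lk')$ over $\tilde k_l$. Given $k_l$, the condition
\begin{equation}\label{eq:gcd}
\gcd(k_l,\tilde k_l)\le Y^{j/100}
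\end{equation}
fails with probability at most $2^jR^{-j/100}\le\delta/(4t)$. Hence the mean of $\prod_lG(\theta c_lk')$, multiplied by the indicator that \eqref{eq:gcd} holds for every $l$, is at least $(\delta/(4t))^{t+1}\ge10Y^{-g}$. We can therefore fix all the $k_l$ and $\tilde k_l$, subject to \eqref{eq:gcd}, so that
\begin{equation}\label{eq:Wlarge}
\E_{k'}W(\theta k')\ge10Y^{-g},\qquad\text{where }W(x)=\prod_{l=1}^tG(c_lx).
\end{equation}

\medskip
\textbf{Step 2: concentration on an arc.} The function $W$ is a nonnegative trigonometric polynomial of degree at most $ts_0Y^{(t+n_0)j}$, which is at most $Z=Y^{101g}$. Its integral over $[0,1]$ is $\Prob(\sum_lc_ly_l=0)$, where the $y_l$ are independent copies of $y$. Since $k_l$ divides $c_{l'}$ for $l'\ne l$, this equation forces $k_l/\gcd(k_l,\tilde k_l)$ to divide $y_l$ for each $l$. Lemma \ref{lem:modq} and \eqref{eq:gcd} now give
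\[ \int_0^1W\le\big(2Y^{j/100}P^{-j}\big)^t\le Y^{-98g}. \]
Divide $\R/\Z$ into $Z$ equal arcs. On an arc $\mathcal I$ we have $\sup W\le Z\int_{\mathcal I}W+\int_{\mathcal I}|W'|$. By Bernstein's inequality $\int|W'|\le2\pi Z\int W$, so these suprema add up to at most $10Z\int W\le10Y^{3g}$. Comparing with \eqref{eq:Wlarge}, we obtain an arc $\mathcal I$ of length $1/Z$ with
\[ \mu:=\Prob(\theta k'\in\mathcal I)\ge Y^{-4g}. \]

\medskip
\textbf{Step 3: moving the arc to the origin.} Write $k'=k''k'''$, where $k''$ has $13g$ prime factors, and let $\tilde k''$ be an independent copy of $k''$. By Cauchy--Schwarz, both $\theta k''k'''$ and $\theta\tilde k''k'''$ lie in $\mathcal I$ with probability at least $\mu^2$. The case $k''=\tilde k''$ contributes $\mu R^{-13g}\le\mu^2/2$. So there are two distinct values of $k''$, with difference $1\le h\le Y^{13g}$, such that
\[ \Prob(\|h\theta k'''\|\le1/Z)\ge\mu^2/2>R^{-25g}. \]
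The least value of $k'''$ is at least $KY^{-114g}$. Apply Lemma \ref{lem:packing} to $k'''$ and $h\theta$, with $25g$ in place of $j$ and $1/Z$ in place of $\delta$. It gives $|h\theta-u/q|\le Y^{13g}/K$ with $q\le Y^{25g}$. Thus $hq\le Y^{38g}\le X$ and $\|hq\theta\|\le X/K$.
\end{proof}

\section{Local Results}\label{sec:loc}

We first iterate Lemma \ref{lem:step}. Its three alternatives give rise to the three sets $T_1,T_2,T_3$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Choose $\delta\in(0,1/2)$ so small that
\[ \lambda':=-\tfrac12\big(\Phi^{-1}((1-\delta)\alpha)+\Phi^{-1}((1-\delta)\beta)\big)\sqrt{S+\delta}<\lambda. \]
After multiplying $f$ and $g$ by constants less than $1$, we may assume that they take values in $[0,1-\delta]$ and have averages exactly $(1-\delta)\alpha$ and $(1-\delta)\beta$. Put
\[ C=\frac{2\lambda}{\sqrt\delta}+\Phi^{-1}(1-\delta),\qquad h=\frac{(\log m)^3}{\sqrt m},\qquad\rho=(\log m)^{-7}. \]
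Implied constants may depend on $\alpha,\beta,S,\lambda$.

We choose the pairs $(I_i,J_i)$ in order. Once $i$ pairs have been chosen, let $\Phi(u_i)$ be the average of $f$ on $I_1\times\dots\times I_i\times\Omega_{i+1}\times\dots\times\Omega_n$, and define $v_i$ similarly from $g$ and $J_1,\dots,J_i$. We keep track of the potential
\[ U_i=-\tfrac12(u_i+v_i)\sqrt{V_i},\qquad\text{where }V_i=\delta m+\sum_{j>i}w_j^2. \]
Initially $0<U_0\le\lambda'\sqrt m$. Since $u_i,v_i\le\Phi^{-1}(1-\delta)$ and $V_i\ge\delta m$,
\begin{equation}\label{eq:compact}
U_i\le\lambda\sqrt m\quad\Longrightarrow\quad|u_i|,|v_i|\le C.
\end{equation}

At step $i$, for $z\in\Omega_i$, let $a(z)$ and $b(z)$ be the averages of $f$ and $g$ over the parts of the current boxes whose $i$th coordinate is $z$.

Suppose first that $U_{i-1}\le0$, which means that $\E a+\E b\ge1$. Choose $z$ with $a(z)+b(z)\ge1$, take $I_i=J_i=\{z\}$, and put $i$ in $T_1$. Then $U_i\le0$, so all later steps are of the same kind.

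Suppose next that $0<U_{i-1}\le\lambda\sqrt m$. Let $s=w_i/\sqrt{V_i}$, so that $s\le h$ and $V_{i-1}=V_i(1+s^2)$. By \eqref{eq:compact} we may apply Lemma \ref{lem:step}. Select an alternative which holds, let $I_i,J_i$ be the sets that it provides, and put $i$ in $T_1$, $T_2$ or $T_3$ accordingly. Multiplying the inequality of that alternative by $-\frac12\sqrt{V_i}$, we obtain
\begin{equation}\label{eq:drop}
U_i\le U_{i-1}+\begin{cases}O\big(1/(\sqrt m\log m)\big)&i\in T_1,\\-w_i&i\in T_2,\\-\tfrac12\sqrt\delta\,(\log m)^3&i\in T_3.\end{cases}
\end{equation}
There are at most $m$ steps, so by induction $U_i\le\lambda'\sqrt m+O(\sqrt m/\log m)\le\lambda\sqrt m$ throughout. Thus one of the two cases always applies.

Let $i_0$ be the last step at which Lemma \ref{lem:step} is used. Since $U_{i_0-1}>0$, summing \eqref{eq:drop} over $i<i_0$ gives
\[ \sum_{i\in T_2\setminus\{i_0\}}w_i+\tfrac12\sqrt\delta\,(\log m)^3\,|T_3\setminus\{i_0\}|\le\lambda'\sqrt m+O\Big(\frac{\sqrt m}{\log m}\Big). \]
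As $w_{i_0}\le2\log m$, this proves (4). Parts (2) and (3) hold by construction, and (1) holds with $c=\Phi(-C)$ by \eqref{eq:compact} with $i=n$.
\end{proof}

From now on $m=m(N)$ and $P=p_m$. The prime number theorem and partial summation give $\log P\sim\log m$ and
\begin{equation}\label{eq:moments}
\sum_{p\le P}\log(P/p)\sim m,\qquad\sum_{p\le P}\log^2(P/p)\sim2m.
\end{equation}
The upper bound in Theorem \ref{thm:main} comes from a local obstruction. The sets below are level sets of a sum of independent functions, like Ruzsa's niveau sets \cite{ruzsa}, and they sharpen the second part of Theorem \ref{thm:epss}.

\begin{prop}\label{prop:upper}
Let $\alpha,\beta,\kappa$ be as in Theorem \ref{thm:main}, and let $\epsilon>0$. For large $N$ there are $A,B\subset\{1,\dots,N\}$ with $|A|\ge\alpha N$ and $|B|\ge\beta N$ such that
\[ \omega(a+b)\le m-(\kappa-2\epsilon)\frac{\sqrt m}{\log m}\qquad(a\in A,\ b\in B). \]
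If $\alpha=\beta$, we may take $A=B$.
\end{prop}

\begin{proof}
For an odd prime $p$, let $\chi_p(n)$ be $0$, $1$ or $-1$ according as the residue of $n$ modulo $p$ is $0$, lies in $(0,p/2)$, or lies in $(p/2,p)$. Put
\[ F(n)=\sum_{2<p<P}\chi_p(n)\log(P/p). \]
This function has a period of length at most $N/P$. Over that period its summands are independent, have mean zero, and are bounded by $\log P$. Their total variance is $(2+o(1))m$ by \eqref{eq:moments}. By the central limit theorem, $F/\sqrt{2m}$ is asymptotically standard normal on $\{1,\dots,N\}$. Hence
\[ A=\big\{1\le n\le N:F(n)\ge(-\Phi^{-1}(\alpha)-\epsilon)\sqrt{2m}\big\} \]
has at least $\alpha N$ elements. Define $B$ in the same way from $\beta$.

Let $n=a+b$ with $a\in A$ and $b\in B$. If $p\mid n$ then $\chi_p(a)+\chi_p(b)=0$, so
\[ \Sigma:=\sum_{p\le P,\ p\nmid n}\log(P/p)\ge\tfrac12\big(F(a)+F(b)\big)\ge(\kappa-\sqrt2\,\epsilon)\sqrt m. \]
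Since $n\le2N\le P^2p_1\cdots p_m$, we also have
\[ \omega(n)\log P\le\log n+\sum_{p\le P,\ p\mid n}\log(P/p)\le(m+2)\log P-\Sigma. \]
The two inequalities together prove the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:trans}

\subsection{The transference principle}

We keep the notation $Y,R,\cQ_i,k,K$ of Section \ref{sec:lem}, and set $\sigma=\min(1/80,\tau/7)$, with $\tau$ as in Lemma \ref{lem:weyl}. For finitely supported $F:\Z\to\R$ write $\hat F(\theta)=\sum_nF(n)e(\theta n)$. If $D$ is squarefree, a \emph{box} modulo $D$ is a nonempty subset of $\Z/D\Z$ of the form $I=\prod_{p\mid D}I_p$, with $I_p\subset\Z/p\Z$.

\begin{prop}\label{prop:trans}
Let $c>0$, and let $P$ be large in terms of $c$. Let $D$ be squarefree with no prime factor exceeding $P$, and let $H,M$ be positive integers satisfying the size conditions
\begin{equation}\label{eq:size}
H\ge Y^{1/\sigma},\qquad DH\le K^\sigma,\qquad KH\le3DM.
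\end{equation}
Let $I,J$ be boxes modulo $D$ satisfying the width conditions
\begin{equation}\label{eq:width}
\prod_{p\mid D}\Big(1+\frac{p^{1-\sigma}}{|I_p|}\Big)\le H^{\sigma/2},\qquad\prod_{p\mid D}\Big(1+\frac{p^{1-\sigma}}{|J_p|}\Big)\le H^{\sigma/2}.
\end{equation}
Let $A',B'$ be sets of integers whose residues modulo $D$ lie in $I$ and $J$, respectively, and which have at most $M$ elements in each class modulo $D$. Suppose that $A'+B'\subset[1,KH]$ and
\begin{equation}\label{eq:dense}
|A'|\ge c|I|M,\qquad|B'|\ge c|J|M.
\end{equation}
Then some element of $A'+B'$ has a prime factor in each of $\cQ_1,\dots,\cQ_r$.
\end{prop}

Let $l$ be uniform on $\{1,\dots,H\}$ and independent of $k$, and define two probability measures on $\Z$ by
\[ \nu(n)=\Prob(kl=n),\qquad\nu_0(n)=\E\,\frac{1_{1\le n\le kH}}{kH}. \]
We want to show that $A'+B'$ meets the support of $\nu$. The difference $\Delta=\hat\nu-\hat\nu_0$ is uniformly small, but not nearly small enough to compensate for the sparsity of $A'$ and $B'$. However, in each coset of $D^{-1}\Z/\Z$ all but one of its values are much smaller. The one exceptional value is harmless because $A'$ and $B'$ are dense relative to their boxes, and the others are handled by \eqref{eq:width}.

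\begin{lem}\label{lem:delta}
Under the hypotheses of Proposition \ref{prop:trans}, the following hold.
\begin{enumerate}
\item $|\Delta(\theta)|\ll Y^{-1/3}$ for all $\theta$.
\item If $\theta-\theta'$ is a reduced fraction whose denominator $D_1>1$ divides $D$, then $\min(|\Delta(\theta)|,|\Delta(\theta')|)\le(D_1H)^{-\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing geometric series gives
\begin{equation}\label{eq:geom}
|\hat\nu(\theta)|\le\E\min\Big(1,\frac1{2H\|\theta k\|}\Big),\qquad|\hat\nu_0(\theta)|\le\frac1{2KH\|\theta\|}.
\end{equation}
Let $\mathfrak M_j$ be the set of real numbers within $Y^{-3j}/K$ of a fraction whose denominator is a product of fewer than $j$ primes from $\bigcup\cQ_i$. By Lemma \ref{lem:packing} and \eqref{eq:geom},
\begin{equation}\label{eq:minor}
|\Delta(\theta)|\le R^{-j}+Y^{3j}/H\qquad(\theta\notin\mathfrak M_j).
\end{equation}
Taking $j=1$ proves (1) unless $\|\theta\|\le Y^{-3}/K$. In that case, note that $\nu_0$ is obtained from $\nu$ by spreading the mass of each pair $(k,l)$ over the interval $(kl-k,kl]$. Thus $|\Delta(\theta)|\le4\pi K\|\theta\|\ll Y^{-3}$, and (1) follows.

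For (2), take $j=\lfloor\log H/(4\log Y)\rfloor$. Then $H^{1/5}\le Y^j\le H^{1/4}$, so the right side of \eqref{eq:minor} is at most $H^{-1/16}$. Suppose that $\theta$ and $\theta'$ both lie in $\mathfrak M_j$, with denominators $q,q'\le H$. Then
\[ \|qq'(\theta-\theta')\|\le2H^2/K<1/D \]
by \eqref{eq:size}, which forces $D_1\mid qq'$. This is impossible, as the prime factors of $qq'$ exceed $P$. So the minimum in (2) is at most $H^{-1/16}$, and this suffices if $D_1\le H^4$.

Now let $D_1>H^4$, and put $X=D_1^{1/5}$. By \eqref{eq:size} we have $Y^{1/\tau}\le X\le Y^{\tau r}$. We claim that if $|\Delta(\theta)|\ge2X^{-\tau}$, then $\|q\theta\|\le X/K$ for some $1\le q\le XH$. If $|\hat\nu_0(\theta)|\ge X^{-\tau}$, this holds with $q=1$ by \eqref{eq:geom}. Otherwise $|\hat\nu(\theta)|\ge X^{-\tau}$, so $|\E_ke(l\theta k)|\ge X^{-\tau}$ for some fixed $l\le H$, and the claim follows from Lemma \ref{lem:weyl} applied to $l\theta$.

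If both $|\Delta(\theta)|$ and $|\Delta(\theta')|$ were at least $2X^{-\tau}$, the resulting $q,q'$ would satisfy $\|qq'(\theta-\theta')\|\le2X^2H/K<1/D$. Then $D_1\le qq'\le X^2H^2<D_1^{9/10}$, which is absurd. The minimum is therefore at most $2D_1^{-\tau/5}\le(D_1H)^{-\tau/7}$.
\end{proof}

Put $F_A=1_{A'}/(|I|M)$ and $F_B=1_{B'}/(|J|M)$.

\begin{lem}\label{lem:error}
Under the hypotheses of Proposition \ref{prop:trans},
\[ \int_0^1|\hat F_A(\theta)|^2|\Delta(\theta)|\,d\theta\ll\frac{Y^{-1/3}}{DM}, \]
and the same bound holds for $F_B$.
\end{lem}

\begin{proof}
For $z\in I$ let
\[ S_z(\theta)=\frac1M\sum_{\substack{x\in A'\\x\equiv z\ (\mathrm{mod}\ D)}}e(\theta x),\qquad\text{and put}\qquad\mathcal E(\theta)=\E_{z\in I}|S_z(\theta)|^2. \]
Then $\hat F_A=\E_{z\in I}S_z$, and $S_z(\theta+b/D)=e(bz/D)S_z(\theta)$ for $b\in\Z$. So $\mathcal E$ has period $1/D$, and Parseval's identity gives $\int_0^{1/D}\mathcal E\le1/(DM)$. It is enough to prove that for every $\theta$,
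\begin{equation}\label{eq:coset}
\sum_{b\bmod D}|\hat F_A(\theta+b/D)|^2\,|\Delta(\theta+b/D)|\ll Y^{-1/3}\mathcal E(\theta).
\end{equation}
Both sides have period $1/D$, so we may assume that $|\Delta(\theta+b/D)|$ is largest at $b=0$.

The term $b=0$ is $O(Y^{-1/3}\mathcal E(\theta))$ by Cauchy--Schwarz and Lemma \ref{lem:delta} (1). Let $D_b$ be the reduced denominator of $b/D$. By Lemma \ref{lem:delta} (2), the other terms add up to at most
\begin{equation}\label{eq:kernel}
H^{-\sigma}\sum_{b\bmod D}D_b^{-\sigma}|\hat F_A(\theta+b/D)|^2=H^{-\sigma}\,\E_{z,z'\in I}\,S_z(\theta)\overline{S_{z'}(\theta)}\Lambda(z-z'),
\end{equation}
where
\[ \Lambda(z)=\sum_{b\bmod D}D_b^{-\sigma}e(bz/D)=\prod_{p\mid D}\big(1-p^{-\sigma}+p^{1-\sigma}1_{p\mid z}\big). \]
The function $\Lambda$ is even and nonnegative. Since $I$ is a box, \eqref{eq:width} gives $\E_{z'\in I}\Lambda(z-z')\le H^{\sigma/2}$ for every $z$. Using $2|S_zS_{z'}|\le|S_z|^2+|S_{z'}|^2$, we conclude that \eqref{eq:kernel} is at most $H^{-\sigma/2}\mathcal E(\theta)\le Y^{-1/2}\mathcal E(\theta)$. This proves \eqref{eq:coset}.
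\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
For $1\le n\le KH$ we have $\nu_0(n)\ge1/(2KH)\ge1/(6DM)$. By \eqref{eq:dense}, Cauchy--Schwarz and Lemma \ref{lem:error},
\begin{align*}
\sum_{x,y}F_A(x)F_B(y)\nu(x+y)&=\sum_{x,y}F_A(x)F_B(y)\nu_0(x+y)+\int_0^1\hat F_A\hat F_B\overline\Delta\\
&\ge\frac{c^2/6-O(Y^{-1/3})}{DM}>0.
\end{align*}
So $A'+B'$ contains a number of the form $kl$.
\end{proof}

\subsection{Deduction of Theorem \ref{thm:main}}

In view of Proposition \ref{prop:upper}, only the lower bound remains. Fix $\lambda>\kappa$, let $N$ be large, and let $A,B\subset\{1,\dots,N\}$ satisfy $|A|\ge\alpha N$ and $|B|\ge\beta N$. We shall find $a\in A$ and $b\in B$ with
\begin{equation}\label{eq:goal}
\omega(a+b)\ge m-(\lambda+o(1))\frac{\sqrt m}{\log m}.
\end{equation}
All estimates are uniform in $A$ and $B$, but may depend on $\alpha,\beta,\lambda$. We use the following consequence of the prime number theorem with its classical error term:
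\begin{equation}\label{eq:close}
\log(p_{m+i}/P)=O\big((\log m)^{-2}\big)\qquad(|i|\le m^{9/10}).
\end{equation}

Set $r_0=\lceil\sqrt m\log m\rceil$, $Q=p_1\cdots p_{m-r_0}$ and $M=\lceil N/Q\rceil$. Define $f,g:\Z/Q\Z\to[0,1]$ by
\[ f(x)=\frac{|A\cap(x+Q\Z)|}M,\qquad g(x)=\frac{|B\cap(-x+Q\Z)|}M. \]
Let $\epsilon>0$ be small and fixed. Since $N/Q\to\infty$, the averages of $f$ and $g$ are at least $\alpha-\epsilon$ and $\beta-\epsilon$. Identify $\Z/Q\Z$ with $\prod_{p\mid Q}\Z/p\Z$, and give the coordinate $p$ the weight $w_p=\log(P/p)+\epsilon$. By \eqref{eq:moments}, $\sum w_p^2\le(2+4\epsilon)m$. As $\lambda>\kappa$, we can take $\epsilon$ small enough for Proposition \ref{prop:local} to apply with the parameters $\alpha-\epsilon$, $\beta-\epsilon$, $S=2+4\epsilon$ and $\lambda$. We obtain a constant $c>0$, sets $I_p,J_p$, and a partition $T_1\cup T_2\cup T_3$ of the primes dividing $Q$. Since $w_p\ge\epsilon$, we have $|T_2|=O(\sqrt m)$.

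Let $d$ be the product of the primes in $T_1$, and let $D=Q/d$. Choose an integer $x_0$ with $I_p=J_p=\{x_0\bmod p\}$ for every $p\mid d$. Define
\begin{align*}
A'&=\{x\in\Z:x_0+dx\in A,\ \ (x_0+dx)\bmod p\in I_p\text{ for all }p\mid D\},\\
B'&=\{y\in\Z:-x_0+dy\in B,\ \ (x_0-dy)\bmod p\in J_p\text{ for all }p\mid D\}.
\end{align*}
The congruence conditions here define boxes $I,J$ modulo $D$ whose sides have sizes $|I_p|,|J_p|$. Each class modulo $D$ contains at most $M$ elements of $A'$, and at most $M$ of $B'$. Part (1) of Proposition \ref{prop:local} is exactly \eqref{eq:dense}. Moreover, with $L=DM$,
\[ d\cdot(A'+B')\subset A+B,\qquad N/d\le L\le2N/d,\qquad A'+B'\subset[1,2L]. \]

Let $\mathcal D$ be the set of primes $p\le P$ not dividing $d$. It consists of $T_2$, $T_3$ and the $r_0$ largest primes up to $P$, so $r_0\le|\mathcal D|\le2r_0$. By part (4) of Proposition \ref{prop:local} and \eqref{eq:close},
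\[ \sum_{p\in\mathcal D}\log(P/p)\le\lambda\sqrt m+O(\sqrt m/\log m). \]
The definition of $m$ now gives
\begin{equation}\label{eq:L}
|\mathcal D|\log P-(\lambda+o(1))\sqrt m\le\log L\le(|\mathcal D|+2)\log P.
\end{equation}

Next we choose the primes that will make up the cofactor. Let
\[ \cQ_i=\{p_{m+(i-1)R+1},\dots,p_{m+iR}\},\qquad H_0=\exp\big(\sqrt{m/\log m}\big). \]
Let $r$ be the largest integer for which $K=\prod_{i\le r}\min\cQ_i$ is at most $L/H_0$, and put $H=\lceil2L/K\rceil$. By \eqref{eq:L}, $r\le2r_0+2$. Hence $(r+1)R\le m^{9/10}$, and \eqref{eq:close} applies to all primes in $\cQ_1,\dots,\cQ_{r+1}$. In particular they lie in $(P,2P]$. Condition \eqref{eq:pools} holds because the product there is at most $p_{m+rR}/p_{m+1}$.

We check \eqref{eq:size}. By the maximality of $r$ we have $H_0\le H\le3YH_0$, and clearly $KH\le2L+K\le3DM$. Also $\log(DH)=O(\sqrt m\log m)$, whereas $\log K\gg\sqrt m(\log m)^2$ by \eqref{eq:L}.

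We check \eqref{eq:width}. Treat separately the primes in $T_3$, the primes up to $m^{1/4}$, and the remaining primes in $T_2$. By parts (3) and (4) of Proposition \ref{prop:local}, the logarithm of either product in \eqref{eq:width} is at most
\[ \big(|T_3|+m^{1/4}\big)\log Y+|T_2|\,m^{-\sigma/4}(\log m)^7=O\Big(\frac{\sqrt m}{\log m}\Big)=o(\log H). \]

Proposition \ref{prop:trans} now provides $a\in A$ and $b\in B$ such that $a+b$ is divisible by $d$ and by $r$ distinct primes larger than $P$. Thus
\[ \omega(a+b)\ge m-|\mathcal D|+r. \]
Finally, the maximality of $r$, together with \eqref{eq:close} and \eqref{eq:L}, gives
\[ (r+1)\log P\ge\log L-\log H_0-O\Big(\frac{r_0}{(\log m)^2}\Big)\ge|\mathcal D|\log P-(\lambda+o(1))\sqrt m. \]
This proves \eqref{eq:goal}. Since $\lambda>\kappa$ was arbitrary, Theorem \ref{thm:main} follows. \qed

\medskip
The densities $\alpha$ and $\beta$ were fixed throughout. We have not tried to let them tend to zero with $N$, or to make the $o(1)$ explicit. Either would require tracking the dependence on $C$ in Lemma \ref{lem:step}.

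\end{document}
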